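\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb Z_{\ge 0}}
\newcommand{\W}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vac}{\mathbf 1}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[ADE orbifolds of $\W_{p,q}$]{On ADE orbifolds of $\W$-algebra extensions of $(p,q)$ minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\W_{p,q}$ be the triplet vertex algebra attached to coprime integers $p,q\ge1$, and let $\Gamma$ be any finite group of its automorphisms. We show that $\W_{p,q}^\Gamma$ is $C_2$-cofinite, classify its irreducible modules, and determine its Zhu algebra completely. The case $\Gamma=1$ contains the classification theorems of Adamovi\'c--Milas and Tsuchiya--Wood. The relations in the Zhu algebra come from logarithmic terms in two-point functions on Fock spaces.
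\end{abstract}

\maketitle

\section{Introduction}

The triplet algebras $\W_{p,q}$ of \cite{FGST} are among the few irrational $C_2$-cofinite vertex algebras whose modules can be described explicitly. Adamovi\'c and Milas \cite{AM2}, \cite{AM3} proved that $\W_{2,p}$ has $4p+\frac{p-1}{2}$ irreducible modules and found the center of its Zhu algebra. Tsuchiya and Wood \cite{TW} extended the classification to all coprime $p,q\ge2$ (see also \cite{N1}). The algebra $\W(p)=\W_{p,1}$ is treated in \cite{AM1}, \cite{AM4}. We also allow $p=q=1$, which gives the lattice vertex algebra of type $A_1$.

All these algebras have automorphism group $PSL_2(\C)$ \cite{DG}, \cite{ALM1}, \cite{MS}, \cite{N2}. Each is therefore the first member of an ADE family of orbifolds $\W_{p,q}^\Gamma$, and these orbifolds are our subject. For $q=1$ their study was begun by Adamovi\'c, Lin and Milas \cite{ALM1}. The irreducible modules are known for cyclic $\Gamma$ \cite{AM5}, \cite{CMY}. For dihedral $\Gamma$ a list was conjectured and reduced to constant term identities \cite{ALM2}, \cite{ALM3}, and types $E_6$, $E_7$ were studied in \cite{Lin}. For $p=q=1$ the last open case, the icosahedral one, was recently settled by Xu \cite{Xu}. Riesen \cite{Ri} has since proved that finite orbifolds of \emph{simple} $C_2$-cofinite vertex algebras are $C_2$-cofinite. This covers $\W(p)^\Gamma$, but $\W_{p,q}$ is not simple when $p,q\ge2$.

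Our results hold for all $p$, $q$ and $\Gamma$. Define $N_\Gamma$ by
\[
\begin{array}{c|ccccc}
\Gamma & \text{cyclic of order }\nu & \text{dihedral of order }2\nu & A_4 & S_4 & A_5\\ \hline
N_\Gamma & 2\nu^2 & \nu^2+7 & 21 & 28 & 37
\end{array}
\]

\begin{theorem}\label{thm-main}
Let $p,q\ge1$ be coprime and let $\Gamma\subset PSL_2(\C)$ be finite. Then $\W_{p,q}^\Gamma$ is $C_2$-cofinite and has exactly
\[
N_\Gamma\,pq+\frac{(p-1)(q-1)}{2}
\]
inequivalent irreducible modules. They are constructed in Section \ref{sec-mod}.
\end{theorem}

For $\Gamma=1$ and $q=2$ this is the main theorem of \cite{AM3}. No infinite group has a $C_2$-cofinite orbifold (Remark \ref{rem-inf}), so the range of the theorem cannot be enlarged. We obtain the classification from a description of the whole Zhu algebra.

\begin{theorem}\label{thm-zhu}
Put $e=pq$ if $\Gamma$ is cyclic (possibly trivial), and $e=0$ otherwise. Then
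\[
A(\W_{p,q}^\Gamma)\cong
\big(\C[x]/\la x^3\ra\big)^{\frac{(p-1)(q-1)}2}\times
\big(\C[x]/\la x^2\ra\big)^{pq-1}\times
M_2(\C)^{e}\times\C^{(N_\Gamma-1)pq+1-e}.
\]
In each factor of the first two kinds, $[\omega]$ is a scalar plus $x$.
\end{theorem}

Thus the Zhu algebra is commutative exactly when $\Gamma$ is not cyclic. For $\Gamma=1$ and $q=2$ its center has dimension $\frac{15p-5}{2}$, as in \cite{AM3}. For the Klein four-group and $q=1$ we get $11p$ modules and a Zhu algebra of dimension $12p-1$, the values obtained conditionally in \cite{ALM2}. Theorem \ref{thm-zhu} also produces logarithmic modules with $L(0)$ Jordan blocks of sizes $2$ and $3$ on the top component. We do not describe the full module category.

As in \cite{AM2}, \cite{AM3}, we find relations by evaluating on Fock spaces. As in \cite{TW}, \cite{RW}, we compute the action of singular vectors with Jack polynomials. The use of binary invariants goes back to \cite{DG}. The additional idea is that $PSL_2(\C)$-equivariance turns the two-point function of two $\Gamma$-invariant vectors into a sum of free field two-point functions, with coefficients that are functions on $\Gamma\backslash PSL_2(\C)$. The free field terms contain exponentials, fractional powers or logarithms, while the sum must be rational. This forces all the relations we need, and no constant term identity for the orbifold has to be evaluated.

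\section{The vertex algebra $\W_{p,q}$ and its orbifolds}

We use the conventions of \cite{LL}. Let $L=\Z\alpha$ with $\la\alpha,\alpha\ra=2pq$, and give the lattice vertex algebra $V_L$ the conformal vector
\[
\omega=\frac1{4pq}\alpha(-1)^2\vac+\frac{q-p}{2pq}\alpha(-2)\vac,
\qquad c=1-\frac{6(p-q)^2}{pq}.
\]
For $t\in\C$ let $F_t$ be the Fock space on which $\alpha(0)$ acts as $t+q-p$. Its lowest weight vector $e_t$ has weight
\[
h(t)=\frac{t^2-(p-q)^2}{4pq},
\]
and $e_t^*$ denotes the dual functional. The \emph{degree} of a vector of $F_t$ is its weight minus $h(t)$. Vectors of $F_{p-q+2pqj}\subset V_L$ have \emph{charge} $j$. Their vertex operators map $F_t$ to $F_{t+2pqj}$ for every complex $t$. The Kac determinant formula \cite{IK} gives the following.

\begin{itemize}
\item[(K)] Suppose that $t\ne\pm(qr-ps)$ for all $r,s\ge1$ with $rs\le N$. Then, in degrees $\le N$, the space $F_t$ and its graded dual are spanned by Virasoro descendants of $e_t$ and $e_t^*$. In particular $F_t\cong L(c,h(t))$ for $t\notin\Z$.
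\end{itemize}

Put $h_n=((n+1)p-1)((n+1)q-1)$. The triplet algebra $W=\W_{p,q}$ is the subalgebra of $V_L$ generated by $\omega$ and the Virasoro singular vectors of weight $h_1$ and charges $0,\pm1$. For $p,q\ge2$ it is also the intersection of the kernels of two screening operators. Let $V^{\rm Vir}$ be the subalgebra generated by $\omega$. We recall the following results. For $p,q\ge2$ see \cite{TW}, \cite{MS} and the summary in \cite[Section 3]{N1}. For the remaining cases see \cite{AM1}, \cite{ALM1}, \cite{DG}.

\begin{theorem}\label{thm-known}
\begin{enumerate}
\item $W$ is $C_2$-cofinite, $G={\rm Aut}(W)\cong PSL_2(\C)$, and
\[
W=V^{\rm Vir}\oplus\bigoplus_{n\ge1}P_n\otimes L(c,h_n).
\]
Here $P_n$ is the irreducible $G$-module of dimension $2n+1$. It has a basis of singular vectors $w_{n,j}$ of weight $h_n$ and charge $j$, where $|j|\le n$.
\item $V^{\rm Vir}$ contains a singular vector $w_{0,0}$ of weight $h_0$ which generates $L(c,h_0)$. With $P_0=\C w_{0,0}$, the subspace $I=\bigoplus_{n\ge0}P_n\otimes L(c,h_n)$ is an ideal. If $p,q\ge2$, then $W/I$ is the minimal model vertex algebra $L(c,0)$. Otherwise $I=W$.
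\item For $0\le a<p$ and $0\le b<q$ there are irreducible $W$-modules $X^\pm_{a,b}$ with Virasoro decomposition
\[
X^\pm_{a,b}\cong\bigoplus_{\ell\ge0,\ (-1)^\ell=\pm1}(\ell+1)\,L\big(c,h(qa+pb+\ell pq)\big).
\]
\end{enumerate}
\end{theorem}

The charge grading defines a maximal torus $T\cong\C^*$ of $G$, where $\tau\in T$ acts on charge $j$ by $\tau^j$. The vector $w_{n,j}$ lies in $F_{qr-ps}$ and has degree $rs$, where
\[
r=(n+1+j)p-1,\qquad s=(n+1-j)q-1.
\]

\begin{lemma}\label{lem-jack}
We can normalize $w_{n,j}$ so that the coefficient of $\alpha(-1)^{rs}e^{j\alpha}$ is $1$. Then
\[
\la e^*_{t+2pqj},Y(w_{n,j},1)e_t\ra=\sigma_{n,j}(t):=\prod_{i=1}^r\prod_{k=1}^s(t+qi-pk).
\]
\end{lemma}

\begin{proof}
A singular vector of given degree in a Fock space is unique up to a scalar \cite{IK}. By \cite{MY} (see also \cite{RW}), ours is the Jack symmetric function $J^{(\theta)}_{(s^r)}$ with $\theta=p/q$, with the $k$-th power sum replaced by $\alpha(-k)/q$, applied to $e^{j\alpha}$. The $rs$-th power of the first power sum has coefficient $1$ in $J^{(\theta)}_{(s^r)}$. Setting all power sums equal to $y$ gives $\prod_{i,k}(y-(i-1)+\theta(k-1))$ \cite[VI.10]{Mac}. The matrix element is computed by the substitution $\alpha(-k)\mapsto(-1)^{k-1}(t+q-p)$, and the formula follows.
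\end{proof}

Write $\sigma_n=\sigma_{n,0}$. Every integer $t_0\ge0$ has a unique expression
\begin{equation}\label{eq-level}
t_0=qa+pb+\ell pq,\qquad 0\le a<p,\quad 0\le b<q,\quad \ell\ge-1.
\end{equation}
We call $\ell$ the \emph{level} of $t_0$. Level $-1$ forces $a,b\ge1$. It occurs for $\frac{(p-1)(q-1)}2$ values of $t_0$, and the corresponding $L(c,h(t_0))$ are the minimal model modules \cite{Wa}.

\begin{lemma}\label{lem-order}
All zeros of $\sigma_{n,j}$ are integers. If $t_0\in\N$ has level $\ell$, then $\sigma_n$ vanishes at $t_0$ to order exactly $\max(0,n-\ell)$.
\end{lemma}

\begin{proof}
The integer solutions of $t_0+qi-pk=0$ are $(i,k)=(\kappa p-a,\ b+(\kappa+\ell)q)$ with $\kappa\in\Z$. They satisfy $1\le i<(n+1)p$ and $1\le k<(n+1)q$ exactly when $1\le\kappa\le n-\ell$.
\end{proof}

From now on $\Gamma\subset G$ is finite, $\tG$ is its preimage in $SL_2(\C)$, and $U=W^\Gamma$. For $g\in G$ put $\nu(g)=|\Gamma\cap gTg^{-1}|$. A double coset $\Gamma gT$ with $\nu(g)>1$ is called a \emph{pole}. Since $G/T$ is the variety of ordered pairs of distinct points of $\mathbb P^1$, the poles correspond to the $\Gamma$-orbits on $\mathbb P^1$ with nontrivial stabilizer. The trivial group has no poles. For the other groups in the table of the introduction, the orders $\nu_i$ of the poles are
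\[
(\nu,\nu),\quad(2,2,\nu),\quad(2,3,3),\quad(2,3,4),\quad(2,3,5).
\]
In every case $\tG$ has $2+\sum_i(\nu_i-1)$ irreducible representations, and $N_\Gamma=2+\sum_i(\nu_i^2-1)$.

For $u\in P_n$ define regular functions $u^{(j)}$ on $G$ by $g^{-1}u=\sum_ju^{(j)}(g)\,w_{n,j}$. By the Peter--Weyl theorem, $u\mapsto u^{(j)}$ identifies $\bigoplus_{n\ge|j|}P_n^\Gamma$ with
\[
B_j=\{f\in\C[G]\mid f(\gamma g\tau)=\tau^{-j}f(g)\text{ for all }\gamma\in\Gamma,\ \tau\in T\}.
\]
Put $B=B_0$. The span $B_jB_{-j}$ of all products is an ideal of $B$.

We also identify $P_n$ with the binary forms of degree $2n$. For $|m-n|\le k\le m+n$, we write $\pi_k:P_m\otimes P_n\to P_k$ for a nonzero $G$-map. It is unique up to a scalar, and $\pi_{m+n}$ is a multiple of the product of forms.

\begin{lemma}\label{lem-inv}
\begin{enumerate}
\item The maximal ideals of $B$ correspond to the double cosets $\Gamma gT$. The ideal $B_jB_{-j}$ vanishes at $g$ if and only if $\nu(g)\nmid j$. In particular $B_jB_{-j}=B$ for $j=|\Gamma|$.
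\item $B/B_1B_{-1}$ is a product of copies of $\C$, one for each pole.
\item For $k\ge1$, the space $P_k^\Gamma$ is spanned by the vectors $\pi_k(u\otimes v)$ with $u\in P^\Gamma_{n+k-1}$, $v\in P_n^\Gamma$ and $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The double cosets are the orbits of the reductive group $\Gamma\times T$ on $G$, and all of them are closed. Hence they are the points of ${\rm Spec}\,B$. Moreover, restriction maps $B_j$ onto the space of functions on $\Gamma gT$ with the same equivariance. This space is nonzero exactly when $\nu(g)\mid j$.

(2) By (1), the zeros of $B_1B_{-1}$ are the poles. At a pole $g$ of order $\nu$, use the formal coordinates $g\exp(y_1E_++y_2E_-)$ on $G/T$, where $E_\pm$ are root vectors. The completion of $B_j$ consists of the series with $f(\zeta y_1,\zeta^{-1}y_2)=\zeta^jf(y_1,y_2)$ whenever $\zeta^\nu=1$. So the completion of $B_1$ contains $y_1,y_2^{\nu-1}$, and that of $B_{-1}$ contains $y_2,y_1^{\nu-1}$. The products $y_1y_2,y_1^\nu,y_2^\nu$ generate the maximal ideal of the completion of $B$.

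(3) The invariant bilinear form on each $P_k$ is nondegenerate on $P_k^\Gamma$. Let $y\in P_k^\Gamma$ be orthogonal to the span. The invariant trilinear form on $P_{n+k-1}\otimes P_n\otimes P_k$ is unique up to a scalar. So $\la\pi_k(u\otimes v),y\ra$ is a fixed nonzero multiple of $\la u,\{v,y\}\ra$, where $\{v,y\}\in P_{n+k-1}^\Gamma$ is the Jacobian. Hence $\{v,y\}=0$ for every $\tG$-invariant form $v$. There are two algebraically independent invariant forms, so $y$ is constant. Since $k\ge1$, we get $y=0$.
\end{proof}

\section{Some $\W_{p,q}^\Gamma$-modules}\label{sec-mod}

For homogeneous $w$ put $o_d(w)=w_{\wt w-1-d}$. Extend $o_d$ linearly and write $o=o_0$. We use two standard facts.

\begin{itemize}
\item[(P)] Given $u,v$ in a vertex operator algebra, $d,d'\in\Z$, and finitely many vectors in its modules, there is $w$ such that $o_d(u)o_{d'}(v)=o_{d+d'}(w)$ on these vectors \cite[Proposition 4.5.7]{LL}. By the density theorem, every linear map $X_h\to X_{h'}$ between weight spaces of an irreducible module $X$ is therefore the restriction of some $o_{h'-h}(w)$.
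\item[(V)] Let $\eta$ be the map $w\mapsto[w]$ to the Zhu algebra, and put $h=[\omega]$. Alternatively, let $\eta(w)=\la y',o(w)y\ra$, where $y$ and $y'$ are Virasoro singular vectors of weight $h$ in a module and in its graded dual. In both cases (cf.\ \cite{Wa})
\[
\eta(L(-k)w)=(-1)^k\big((k-1)h+\wt w\big)\,\eta(w)\qquad(k\ge1).
\]
\end{itemize}

Let $E_\ell={\rm Sym}^\ell\C^2$. Every irreducible representation $\rho$ of $\tG$ occurs in some $E_\ell$, and we write $\ell(\rho)$ for the least such $\ell$. The next result is a form of the quantum Galois theory of \cite{DM}.

\begin{proposition}\label{prop-X}
The group $SL_2(\C)$ acts on $X^\pm_{a,b}$ compatibly with its action on $W$, and the multiplicity spaces in Theorem \ref{thm-known}(3) are the $E_\ell$. The $U$-modules
\[
X_{a,b}(\rho)=\Hom_{\tG}(\rho,X^+_{a,b}\oplus X^-_{a,b})
\]
are irreducible and pairwise inequivalent. The top component of $X_{a,b}(\rho)$ is $\Hom_{\tG}(\rho,E_{\ell(\rho)})$, of weight $h(qa+pb+\ell(\rho)pq)$.
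\end{proposition}

\begin{proof}
Let $X=X^\pm_{a,b}$. The connected group $G$ acts algebraically on the finite-dimensional algebra $A(W)$, so it fixes the isomorphism class of $X$. Thus $G$ acts projectively on $X$. By (P), each $\Hom(X_h,X_{h'})$ is a quotient of the $G$-module $W$. So the projective action is algebraic on every finite sum of weight spaces, and it lifts uniquely to $SL_2(\C)$.

Let $E\subset X$ be the space of singular vectors of weight $h=h(qa+pb+\ell pq)$. Let ${\rm pr}:X_h\to E$ be the projection along the other Virasoro isotypic components, and define
\[
\Theta:W\to\End E,\qquad\Theta(w)={\rm pr}\circ o(w)|_E.
\]
This $G$-map is onto by (P). By (V), it is already onto on $\C\vac\oplus\bigoplus_{n\ge1}P_n$. So the invariants in $\End E$ are one-dimensional, $E$ is irreducible, and $E\cong E_\ell$. Since $\End E_\ell\cong P_0\oplus\dots\oplus P_\ell$, we also obtain
\begin{equation}\label{eq-ker}
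\ker\Theta\cap\Big(\C\vac\oplus\bigoplus_{n\ge1}P_n\Big)=\bigoplus_{n>\ell}P_n .
\end{equation}

Averaging (P) over $\tG$ shows that every $\tG$-equivariant map $X_h\to X_{h'}$ is the restriction of $o_{h'-h}(w)$ for some $w\in U$. The element $-1\in\tG$ acts on $X^\pm_{a,b}$ by $\pm1$, so only one summand contributes to $X_{a,b}(\rho)$. Hence for fixed $a,b$ these modules are irreducible and inequivalent. By \eqref{eq-level}, the lowest weight determines $a$ and $b$.
\end{proof}

The last family comes from twisted modules of $W$. Let $g$ be a pole of order $\nu$. Then $g^{-1}U$ is fixed by the subgroup of order $\nu$ of $T$, so $g^{-1}U\subset V_{\nu L}$. For
\begin{equation}\label{eq-t}
t\in\tfrac1\nu\Z\setminus\Z,\qquad0<t<\nu pq,
\end{equation}
the space $\bigoplus_{i\in\Z}F_{t+2pq\nu i}$ is a $V_{\nu L}$-module. We denote by $M(g,t)$ its pullback to $U$ along $u\mapsto g^{-1}u$. The top component is $\C e_t$, and by Lemma \ref{lem-jack}
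\begin{equation}\label{eq-top}
o(u)e_t=\sigma_n(t)\,u^{(0)}(g)\,e_t\qquad(u\in P_n^\Gamma).
\end{equation}
We prove that $M(g,t)$ is irreducible in Section \ref{sec-class}.

\section{$C_2$-cofiniteness}

Let $\phi_\infty:V_L\to\C$ be the functional which vanishes in nonzero charge and is given in charge zero by the substitution $\alpha(-1)\mapsto1$, $\alpha(-k)\mapsto0$ for $k\ge2$. Then $\phi_\infty(w_{n,0})=1$, and the free field expression for $L(-k)$ gives
\begin{equation}\label{eq-whit}
\phi_\infty(L(-k)w)=\frac{\delta_{k,2}}{4pq}\,\phi_\infty(w)\qquad(k\ge1).
\end{equation}
Consider the normally ordered operator $Y(w_{m,j},x)$. Under $\phi_\infty$, the creation part of $\alpha(x)$ becomes $1$, its derivatives become $0$, and $\exp(j\sum_{k>0}\alpha(-k)x^k/k)$ becomes $e^{jx}$. Each operator $\alpha(k)$ with $k\ge0$ comes with a negative power of $x$. So the normalization in Lemma \ref{lem-jack} gives, for $|j|\le\min(m,n)$,
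\begin{equation}\label{eq-exp}
\phi_\infty\big(Y(w_{m,j},x)w_{n,-j}\big)=e^{jx}Q_j(x),\qquad
Q_j\in x^{-2pqj^2}\big(1+x^{-1}\C[x^{-1}]\big).
\end{equation}

\begin{lemma}\label{lem-ope}
Fix $m,n\ge0$, and let $v_k$ be the lowest weight vector of $L(c,h_k)$. After rescaling the $\pi_k$, there are series $y_k(x)\in L(c,h_k)((x))$ with lowest term $x^{h_k-h_m-h_n}v_k$ such that
\[
Y(u,x)v=\sum_{k=|m-n|}^{m+n}\pi_k(u\otimes v)\otimes y_k(x)\qquad(u\in P_m,\ v\in P_n).
\]
\end{lemma}

\begin{proof}
Since $I$ is an ideal, an expansion of this shape exists by Schur's lemma. The $2\min(m,n)+1$ series \eqref{eq-exp} are linearly independent. They are linear combinations of the $2\min(m,n)+1$ series $\phi_\infty(w_{k,0}\otimes y_k(x))$, so every $y_k$ is nonzero. For $i\ge1$ we have $L(i)y_k=(x^{i+1}\partial_x+(i+1)h_mx^i)y_k$. Thus the lowest coefficient of $y_k$ is singular, and so is a multiple of $v_k$.
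\end{proof}

\begin{theorem}\label{thm-c2}
$U$ is $C_2$-cofinite.
\end{theorem}

\begin{proof}
Let $\mathcal R=U/C_2(U)$, a graded commutative algebra. In $\mathcal R$ we have $\overline{L(-k)w}=\delta_{k,2}\,\bar\omega\bar w$ for $k\ge1$. So $\mathcal R$ is spanned over $\C[\bar\omega]$ by $1$ and the images of the $P_k^\Gamma$.

Let $m,n\ge1$, $u\in P_m^\Gamma$ and $v\in P_n^\Gamma$. The integer $d=h_{m+n}-h_m-h_n=(2mn-1)pq+p+q-1$ is positive, so $u_{-d-1}v\in C_2(U)$. By Lemma \ref{lem-ope}, this vector is $\pi_{m+n}(u\otimes v)$ plus Virasoro descendants of the $P_k^\Gamma$ with $k<m+n$. The ring $\bigoplus_kP_k^\Gamma$ of invariant binary forms is finitely generated. Hence $\mathcal R$ is a finitely generated $\C[\bar\omega]$-module.

It remains to show that $\bar\omega$ is nilpotent. Since $\mathcal R$ is graded, it suffices to prove that $\mathcal R'=\mathcal R/\la4pq\,\bar\omega-1\ra$ is zero. The quotient map $\chi:U\to\mathcal R'$ satisfies the recursion \eqref{eq-whit}. Define linear maps $\xi:B\to\mathcal R'$ and $\Phi:I^\Gamma\to B$ by
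\[
\xi(u^{(0)})=\chi(u)\quad(u\in P_n^\Gamma),\qquad\Phi(w)(g)=\phi_\infty(g^{-1}w).
\]
The maps $\chi$ and $\xi\Phi$ agree on every $P_n^\Gamma$ and satisfy the same recursion, so they agree on $I^\Gamma$. As $w_{0,0}\in V^{\rm Vir}$, the recursion also gives $\xi(1)=\chi(w_{0,0})=\phi_\infty(w_{0,0})\chi(\vac)=1$.

For $u\in P_m^\Gamma$ and $v\in P_n^\Gamma$, equation \eqref{eq-exp} now yields
\[
\chi(Y(u,x)v)=\sum_{|j|\le\min(m,n)}e^{jx}Q_j(x)\,\xi\big(u^{(j)}v^{(-j)}\big).
\]
The left side is a polynomial in $x^{-1}$, and the $e^{jx}$ are linearly independent over $\C(x)$. Therefore $\xi(B_jB_{-j})=0$ for all $j\ne0$. Taking $j=|\Gamma|$ and using Lemma \ref{lem-inv}(1), we get $1=\xi(1)=0$ in $\mathcal R'$.
\end{proof}

\begin{remark}\label{rem-inf}
The Zariski closure of an infinite subgroup $H\subset G$ contains a conjugate of $T$ or of the unipotent group fixing the $w_{n,n}$. After conjugation, $W^H$ therefore lies in the part of $V_L$ of nonnegative charge. Projection to charge zero is a homomorphism there, so every $F_t$ is a $W^H$-module. Thus $[\omega]$ has infinitely many eigenvalues, and $W^H$ is not $C_2$-cofinite.
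\end{remark}

\section{Classification of irreducible $\W_{p,q}^\Gamma$-modules}\label{sec-class}

By Theorem \ref{thm-c2} and \cite{Z}, the algebra $A(U)$ is finite-dimensional, and its simple modules are the top components of the irreducible $U$-modules. Write $A(U)=\prod_\lambda A_\lambda$, where $[\omega]-\lambda$ is nilpotent in $A_\lambda$. Fix $\lambda$, and choose $t_0$ with $h(t_0)=\lambda$. If $t_0$ is an integer, we take $t_0\ge0$ and use the notation \eqref{eq-level}.

If $t_0\ne0$, there is a unique $t\in\C[[\omega]]\subset A_\lambda$ such that $h(t)=[\omega]$ and $\eps=t-t_0$ is nilpotent. Here $\C[[\omega]]$ means the subalgebra generated by the class $[\omega]$. If $t_0=0$, we adjoin to $A_\lambda$ a central element $t=\eps$ with $h(t)=[\omega]$. This enlargement is free over $A_\lambda$, and $\eps$ is again nilpotent. From now on $[w]$ denotes the class of $w$ in $A_\lambda$.

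We need three results on relations in $A_\lambda$. They are proved in Section \ref{sec-log}.

\begin{proposition}\label{prop-gen}
Let $t_0\notin\Z$, and define $\xi:B\to A_\lambda$ by $\xi(u^{(0)})=\sigma_n(t)^{-1}[u]$ for $u\in P_n^\Gamma$. Then $\eps=0$, and $\xi$ is a surjective algebra homomorphism. It kills $B_jB_{-j}$ whenever $pqj^2-jt_0\notin\N$.
\end{proposition}

\begin{proposition}\label{prop-int}
Let $t_0\in\N$ have level $\ell$. Then $[P_k^\Gamma]=0$ for $k>\max(\ell,0)$, and $\eps^{\max(1,\,2-\ell)}=0$.
\end{proposition}

\begin{proposition}\label{prop-low}
Let $t_0$ be a positive integer of level $\ell\le0$. Then $\eps^{1-\ell}\ne0$.
\end{proposition}

\begin{theorem}\label{thm-class}
The following is a complete list of the irreducible $U$-modules, without repetitions:
\begin{enumerate}
\item the $\frac{(p-1)(q-1)}2$ minimal model modules;
\item the modules $X_{a,b}(\rho)$, where $0\le a<p$, $0\le b<q$, and $\rho$ is an irreducible representation of $\tG$;
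\item the modules $M(g,t)$, where $g$ runs over representatives of the poles and $t$ satisfies \eqref{eq-t}.
\end{enumerate}
If $t_0$ is a positive integer of level $\ell\le0$, then $A_\lambda\cong\C[x]/\la x^{2-\ell}\ra$ with $x=[\omega]-\lambda$. Every other $A_\lambda$ is semisimple.
\end{theorem}

\begin{proof}
\emph{Case 1: $t_0\notin\Z$.} Proposition \ref{prop-gen} applies with $j=1$. So by Lemma \ref{lem-inv}(2), $A_\lambda$ is a product of copies of $\C$, indexed by certain poles $g$. The character attached to $g$ is $[u]\mapsto\sigma_n(t_0)u^{(0)}(g)$. If $g$ occurs and has order $\nu$, then $B_\nu B_{-\nu}$ does not vanish at $g$. Taking $j=\pm\nu$ in Proposition \ref{prop-gen} gives $pq\nu^2\mp\nu t_0\in\N$. Since $t_0\notin\Z$, this means
\begin{equation}\label{eq-range}
\nu t_0\in\Z,\qquad|t_0|<\nu pq .
\end{equation}
We may choose $t_0>0$. Then \eqref{eq-top} shows that each pole satisfying \eqref{eq-range} does occur, on the top component of $M(g,t_0)$.

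By (K), $M(g,t_0)$ is a direct sum of inequivalent irreducible Virasoro modules $F_{t'}$ with $t'\in t_0+2pq\nu\Z$. So any nonzero subquotient is a sum of some of these. Its top component is spanned by some $e_{t'}$, with character $[u]\mapsto\sigma_n(t')u^{(0)}(g)$. Applying \eqref{eq-range} to $t'$ gives $t'=t_0$. Thus every nonzero subquotient contains $F_{t_0}$, and $M(g,t_0)$ is irreducible.

\emph{Case 2: $t_0\in\N$ and $\ell\le0$.} By Proposition \ref{prop-int} and (V), $A_\lambda$ is generated by $[\omega]$. If $t_0>0$, then $[\omega]-\lambda$ is a unit times $\eps$, and Propositions \ref{prop-int} and \ref{prop-low} give the stated structure. If $t_0=0$, then $[\omega]-\lambda=\eps^2/4pq=0$. There is thus one irreducible module of lowest weight $\lambda$. It is $L(c,\lambda)$ if $\ell=-1$, and it is $X_{a,b}(\rho)$ with $\rho$ trivial if $\ell=0$.

\emph{Case 3: $t_0\in\N$ and $\ell\ge1$.} Now $[\omega]=\lambda$. Let $X=X^\pm_{a,b}$ with sign $(-1)^\ell$, and let $\Theta$ be the map in the proof of Proposition \ref{prop-X}. By (V), for each $w\in U$ there is $w'\in\C\vac\oplus\bigoplus_{n\ge1}P_n^\Gamma$ with $\Theta(w')=\Theta(w)$ and $[w']=[w]$. Suppose that $o(w)$ vanishes on $X_\lambda$. Then $w'\in\bigoplus_{n>\ell}P_n^\Gamma$ by \eqref{eq-ker}, and so $[w]=0$ by Proposition \ref{prop-int}. We obtain a well-defined surjection
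\[
\theta:\End_{\tG}X_\lambda=\prod_\rho\End X_{a,b}(\rho)_\lambda\longrightarrow A_\lambda,\qquad o(w)\mapsto[w].
\]

By \cite{Z}, there is an $\N$-graded $U$-module whose degree zero part is the regular $A_\lambda$-module. Apply (P) to this module and to $X$ simultaneously. It follows that $\theta$ is an algebra homomorphism, and that $\theta$ kills $o_d(u)o_{-d}(v)$ for $u,v\in U$ and $d>0$.

If $\ell(\rho)<\ell$, the factor of $\rho$ is spanned by maps which pass equivariantly through a lower weight space, so $\theta$ kills it. If $\ell(\rho)>\ell$, the factor is zero. The factors with $\ell(\rho)=\ell$ survive, because they act on the top components of inequivalent irreducible modules. Hence
\[
A_\lambda\cong\prod_{\ell(\rho)=\ell}\End\Hom_{\tG}(\rho,E_\ell).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-zhu}]
Family (2) has $pq\big(2+\sum_i(\nu_i-1)\big)$ members, and family (3) has $pq\sum_i\nu_i(\nu_i-1)$. The sum is $N_\Gamma pq$. With Theorem \ref{thm-c2}, this proves Theorem \ref{thm-main}.

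There are $pq-1$ positive integers of level $0$, so it only remains to find the dimensions of the top components in family (2). The representation $E_1^{\otimes\ell}$ is the sum of $E_\ell$ and copies of $E_{\ell'}$ with $\ell'<\ell$. So $\dim\Hom_{\tG}(\rho,E_{\ell(\rho)})$ is the number of shortest paths from the trivial representation to $\rho$ in the McKay graph of $\tG$. If $\Gamma$ is not cyclic, this graph is a tree and the number is $1$. If $\Gamma$ is cyclic, the graph is a cycle of length $2|\Gamma|$. The number is then $2$ for one $\rho$ and $1$ for the others.
\end{proof}

\begin{remark}
For $p=q=1$ the Zhu algebra is semisimple. A simple, self-contragredient, $C_2$-cofinite, $\N$-graded vertex operator algebra with semisimple Zhu algebra is rational \cite{McR}. So we also obtain another proof of Xu's theorem \cite{Xu} that $V_{L_2}^{A_5}$ is rational.
\end{remark}

\section{Logarithmic two-point identities}\label{sec-log}

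Treat $t$ as a variable. Let $\phi_t:V_L\to\C[t]$ vanish in nonzero charge and be given in charge zero by $\phi_t(w)=\la e_t^*,Y(w,1)e_t\ra$. It satisfies (V) with $h=h(t)$, and $\phi_t(w_{n,0})=\sigma_n(t)$. Since $w_{0,0}\in V^{\rm Vir}$, it follows that $[w_{0,0}]=\sigma_0(t)$ in the setting of Section \ref{sec-class}. Put $z=1+x$, and for homogeneous $u$ define
\[
\cS(u\otimes v)=z^{\wt u}\,\phi_t(Y(u,x)v)\in\C[t]((x)).
\]

\begin{lemma}\label{lem-two}
Let $u,v\in V_L$ be homogeneous of charges $j$ and $-j$. Then $\cS(u\otimes v)=z^{jt}R(z,t)$ with $R\in\C[t][z^{\pm1},(z-1)^{-1}]$. The expansions of $R$ at $z=\infty$ and $z=0$ are, respectively,
\begin{align*}
&\sum_{i\ge0}z^{-pqj^2-i}\la e_t^*,Y(u,1)\Pi_iY(v,1)e_t\ra,\\
&\sum_{i\ge0}z^{pqj^2+i}\la e_t^*,Y(v,1)\Pi_iY(u,1)e_t\ra,
\end{align*}
where $\Pi_i$ is the projection to degree $i$ in the intermediate Fock space.
\end{lemma}

\begin{proof}
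By Wick's theorem, $\la e_t^*,Y(u,z)Y(v,1)e_t\ra$, $\la e_t^*,Y(v,1)Y(u,z)e_t\ra$ and $\phi_t(Y(u,x)v)$ are the expansions at $z=\infty,0,1$ of a single function. This function is $z^{jt}$ times a polynomial in $t$, $z^{\pm1}$ and $(z-1)^{-1}$. The exponents follow from $h(t\mp2pqj)-h(t)=pqj^2\mp jt$.
\end{proof}

Fix $m,n\ge0$. Write each coefficient of the series $y_k(x)$ of Lemma \ref{lem-ope} as a Virasoro descendant of $v_k$, and apply (V). This gives series
\[
f_k\in\C[t]((x)),\qquad f_k=x^{h_k-h_m-h_n}(1+O(x)),
\]
such that
\begin{equation}\label{eq-block}
z^{h_m}\eta(Y(u,x)v)=\sum_kf_k\,\eta(\pi_k(u\otimes v)).
\end{equation}
The same $f_k$ work for $\eta=\phi_t\circ g^{-1}$ with $u\in P_m$, $v\in P_n$, and for $\eta=[\,\cdot\,]$ with $u\in P_m^\Gamma$, $v\in P_n^\Gamma$. In the second case, the defining relations of the Zhu algebra \cite{Z} say that
\begin{equation}\label{eq-zhu}
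\sum_kf_k\,[\pi_k(u\otimes v)]\ \text{ is a polynomial in $x^{-1}$ with constant term $[u][v]$.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-gen}]
The elements $\sigma_n(t)$ are invertible by Lemma \ref{lem-order}, and $\xi(1)=\sigma_0(t)^{-1}[w_{0,0}]=1$. Let $u\in P_m^\Gamma$ and $v\in P_n^\Gamma$, and write $\cS(w_{m,j}\otimes w_{n,-j})=z^{jt}R_j(z,t)$. With $\eta=\phi_t\circ g^{-1}$ and $g$ variable, \eqref{eq-block} reads
\[
\sum_jz^{jt}R_j(z,t)\,u^{(j)}v^{(-j)}=\sum_kf_k\,\sigma_k(t)\,\pi_k(u\otimes v)^{(0)} .
\]
Apply $\xi$, and put $\xi_j=\xi(u^{(j)}v^{(-j)})$. By \eqref{eq-zhu}, the $A_\lambda$-valued function
\[
\sum_{|j|\le\min(m,n)}z^{jt_0}e^{j\eps\log z}R_j(z,t)\,\xi_j
\]
is a polynomial in $(z-1)^{-1}$ with constant term $[u][v]$. Continue this identity along the real axis to large $z$. There the $j$-th summand is
\[
z^{-\delta_j}e^{j\eps\log z}\big(\kappa_j+O(z^{-1})\big)\xi_j,\qquad
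\delta_j=pqj^2-jt_0,
\]
where $\kappa_j=\sigma_{m,j}(t-2pqj)\,\sigma_{n,-j}(t)$ by Lemmas \ref{lem-two} and \ref{lem-jack}. Since $t_0\notin\Z$, the $\kappa_j$ are invertible and the $\delta_j$ are distinct. We now compare coefficients of $z^{-\delta}(\log z)^i$.

Suppose that $\xi_j\ne0$ for some $j$ with $\delta_j\notin\N$, and choose such a $j$ with ${\rm Re}\,\delta_j$ minimal. Then no other summand contributes to $z^{-\delta_j}$, which is a contradiction. So $\xi_j=0$ whenever $\delta_j\notin\N$.

Only $j=0$ now contributes to the constant term. This gives $[u][v]=\sigma_m(t)\sigma_n(t)\xi(u^{(0)}v^{(0)})$, so $\xi$ is multiplicative.

The part linear in $\log z$ gives $\sum_jz^{jt_0}R_j\,j\eps\,\xi_j=0$. The same leading term argument shows that $\eps\xi_j=0$ for $j\ne0$. Taking $j=|\Gamma|$ yields $\eps\,\xi(B)=0$, so $\eps=0$. Surjectivity now follows from (V).
\end{proof}

For the rest of the section $t_0\in\N$ and $\eps=t-t_0$. The series $\Lambda=\log(1+x)$ is transcendental over $\C(x)$. So the ring $K=\C(x)[\Lambda]\subset\C((x))$ carries the derivation $D=\partial/\partial\Lambda$, which we extend coefficientwise to $K((\eps))$.

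Let $J$ be the operator on $W\otimes W$ which multiplies $u\otimes v$ by the charge of $u$. It is an element of the Lie algebra of $G$ acting on the first factor. Since $z^{jt}=z^{jt_0}e^{j\eps\Lambda}$, Lemma \ref{lem-two} shows that for every tensor $\zeta$ of total charge zero
\begin{equation}\label{eq-D}
\cS(\zeta)\in K[[\eps]],\qquad D\cS(\zeta)=\eps\,\cS(J\zeta).
\end{equation}

\begin{lemma}\label{lem-rec}
We have $f_k\in K[[\eps]]$ and
\[
Df_k=\beta_k^+\,\frac{\eps\sigma_{k+1}}{\sigma_k}\,f_{k+1}+\beta_k^-\,\frac{\eps\sigma_{k-1}}{\sigma_k}\,f_{k-1}.
\]
Terms with index outside $[\,|m-n|,m+n]$ are omitted. The remaining constants $\beta_k^\pm$ are nonzero, and the fractions are regular at $\eps=0$.
\end{lemma}

\begin{proof}
The charge zero part of $P_m\otimes P_n$ has a basis $(\zeta_k)$ with $\pi_{k'}(\zeta_k)=\delta_{k,k'}w_{k,0}$. By \eqref{eq-block}, $\cS(\zeta_k)=\sigma_kf_k$. So $f_k$ lies in $K((\eps))\cap\C((x))[[\eps]]=K[[\eps]]$.

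By the Clebsch--Gordan rule, $J\zeta_k$ is a combination of $\zeta_{k-1},\zeta_k,\zeta_{k+1}$. The Weyl element anticommutes with $J$ and acts on $\zeta_k$ by $(-1)^k$. Hence $J\zeta_k=\beta_k^+\zeta_{k+1}+\beta_k^-\zeta_{k-1}$.

For a product of $SU(2)$-invariant Hermitian forms, $J$ is self-adjoint and the $\zeta_k$ are orthogonal. Suppose that $\beta_k^+$ or $\beta^-_{k+1}$ vanishes for some $k<m+n$. Then both vanish, and the span of the $\zeta_{k'}$ with $k'\le k$ is $J$-stable. It therefore contains an eigenvector $w_{m,j}\otimes w_{n,-j}$. This is impossible, because a product of nonzero binary forms is nonzero.

The formula now follows from \eqref{eq-D}, and the regularity from Lemma \ref{lem-order}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-int}]
Let $m\ge n\ge1$, $u\in P_m^\Gamma$ and $v\in P_n^\Gamma$, and put $a_k=[\pi_k(u\otimes v)]$. Applying $D$ to \eqref{eq-zhu} gives $\sum_k(Df_k)a_k=0$. The $f_k$ have distinct leading exponents and leading coefficient $1$. So after substituting Lemma \ref{lem-rec}, the coefficient of each $f_k$ must vanish:
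\begin{equation}\label{eq-three}
\beta^+_{k-1}\frac{\eps\sigma_k}{\sigma_{k-1}}\,a_{k-1}+\beta^-_{k+1}\frac{\eps\sigma_k}{\sigma_{k+1}}\,a_{k+1}=0
\qquad(m-n\le k\le m+n).
\end{equation}
For $k=m-n$ the first term is absent. By Lemma \ref{lem-inv}(3), we conclude that
\begin{equation}\label{eq-kill}
\frac{\eps\sigma_{k-1}}{\sigma_k}\,[P_k^\Gamma]=0\qquad(k\ge1).
\end{equation}
If $k>\max(\ell,0)$, the fraction is invertible by Lemma \ref{lem-order}. This proves the first assertion.

Next choose $m=n\ge1$ and $u,v\in P_n^\Gamma$ with $\pi_0(u\otimes v)=w_{0,0}$. This is possible because the invariant form is nondegenerate on $P_n^\Gamma$. Take $k=1$ in \eqref{eq-three}. The second term vanishes by \eqref{eq-kill}, and $a_0=\sigma_0(t)$. Hence $\eps\sigma_1(t)=0$, which is the second assertion by Lemma \ref{lem-order}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-low}]
Put $N=2-\ell$. There is a unital homomorphism $A(U)\to A(W)$. So it suffices to show that every polynomial $f$ with $f([\omega])=0$ in $A(W)$ vanishes at $\lambda$ to order at least $N$.

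Let $\eta:W\to\C[t]$ be the $G$-equivariant projection to $V^{\rm Vir}$ followed by $\phi_t$. It sends a representative of $f([\omega])$ in $V^{\rm Vir}$ to $f(h(t))$, and $h'(t_0)\ne0$. We therefore need to show that $\eta(O(W))\subset\eps^N\C[t]$. The space $O(W)$ is spanned by the coefficients of $x^1$ in the series $z^{\wt u}Y(u,x)v$. So it is enough to prove that, for every $G$-invariant $\zeta\in W_d\otimes W_{d'}$, the series $\cS(\zeta)$ is a polynomial in $x^{-1}$ modulo $\eps^N$.

The tensor $J\zeta$ lies in the isotypic component of the adjoint representation. The vertex operator map therefore sends it to a series with coefficients in $P_1\otimes L(c,h_1)$. By (V), $\cS(J\zeta)$ is divisible by $\sigma_1(t)$. By \eqref{eq-D} and Lemma \ref{lem-order}, $D\cS(\zeta)\equiv0\pmod{\eps^N}$. Hence
\[
\cS(\zeta)\equiv\sum_jz^{jt_0}R_j(z,t)\pmod{\eps^N},
\]
where $R_j$ is the function of Lemma \ref{lem-two} for the component of $\zeta$ with charges $(j,-j)$. It remains to show that the right side is regular at $z=0$ and $z=\infty$ modulo $\eps^N$.

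If $t_0\le pq$, this is immediate from Lemma \ref{lem-two}. This covers the case $\ell=-1$.

Otherwise $N=2$ and $pq<t_0=qa+pb<2pq$, which forces $a,b\ge1$. By Lemma \ref{lem-two}, poles can come only from $j=\pm1$ and $i<t_0-pq$. Their coefficients are sums of products
\[
\la e_t^*,Y(u,1)y\ra\,\la y^*,Y(v,1)e_t\ra .
\]
Here $u,v\in W$ have charges $1$ and $-1$, and $y,y^*$ run over dual monomial bases in degree $i$ of $F_{t-2pq}$. Both factors are polynomials in $t$, and we show that both vanish at $t_0$.

Put $t_1=t_0-2pq$. If $|qr-ps|=|t_1|$ with $r,s\ge1$, then $(r,s)$ is $(2p-a,b)$ or $(a,2q-b)$ plus a nonnegative multiple of $(p,q)$. In either case $qr+ps>t_0$, so
\[
rs=h(qr+ps)-h(t_1)>h(t_0)-h(t_1)=t_0-pq .
\]
By (K), at $t=t_0$ the vectors $y$ and $y^*$ are Virasoro descendants of $e_{t_1}$ and $e^*_{t_1}$. The Virasoro commutator and iterate formulas then reduce the first factor to a linear combination of the numbers $\sigma_{n,1}(t_1)$, and the second to a linear combination of the numbers $\sigma_{n,-1}(t_0)$, with $n\ge1$. In the product of Lemma \ref{lem-jack}, the factor $(i,k)=(2p-a,b)$ of $\sigma_{n,1}(t_1)$ vanishes. So does the factor $(i,k)=(p-a,q+b)$ of $\sigma_{n,-1}(t_0)$. Every polar coefficient is therefore divisible by $\eps^2$.
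\end{proof}

\end{document}
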